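\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimM}{\overline{\dim}_{\mathrm M}}
\numberwithin{equation}{section}

\title[Non-rectifiable cut-and-project sets]{Non-rectifiable cut-and-project sets: the Diophantine threshold and smooth windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{52C23 (Primary), 11J13, 26B10 (Secondary)}
\keywords{Cut-and-project sets, bi-Lipschitz equivalence, Liouville numbers}

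\begin{document}

\begin{abstract}
Given any lattice in general position in $\R^d\times\R^k$, where $d\ge2$, we determine the least possible upper Minkowski dimension of the boundary of a window whose cut-and-project set is not bi-Lipschitz equivalent to $\Z^d$. It equals
\[ k-\min\{\omega,1\}, \]
where $\omega$ is an exponent measuring exponentially good rational approximation. Moreover, for $k\ge 2$ we give an explicit window with $C^\infty$ boundary whose cut-and-project set is not bi-Lipschitz equivalent to $\Z^d$ for a dense $G_\delta$ set of lattices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A Delone set in $\R^d$ is a uniformly discrete set which meets every ball of some fixed radius. It is called rectifiable if it admits a bi-Lipschitz bijection onto $\Z^d$. Burago and Kleiner~\cite{BK98} and McMullen~\cite{McM} showed that non-rectifiable Delone sets exist when $d\ge2$, and Cortez and Navas~\cite{CN} found repetitive examples. On the other hand, every linearly repetitive Delone set is rectifiable~\cite{ACG}. This paper concerns the rectifiability of cut-and-project sets, which are the standard mathematical models of quasicrystals.

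Throughout, $d\ge2$, $k\ge1$ and $n=d+k$. We write points of $\R^n=\R^d\times\R^k$ as $\gamma=(\gamma',\gamma'')$. A lattice $\Gamma\subset\R^n$ is \emph{admissible} if both projections are injective on $\Gamma$ and $\{\gamma'':\gamma\in\Gamma\}$ is dense in $\R^k$. A \emph{window} is a bounded set $W\subset\R^k$ with non-empty interior whose boundary has Lebesgue measure zero. For such $\Gamma$ and $W$, the cut-and-project set
\[ \Lambda(\Gamma,W)\coloneqq\{\gamma':\gamma\in\Gamma,\ \gamma''\in W\} \]
is a Delone set in $\R^d$.

The problem of deciding which of these sets are rectifiable goes back to Burago and Kleiner~\cite{BK02}; see also \cite{Adi,HKW,SS}. The known sufficient conditions combine two hypotheses: the lattice should be Diophantine, and the boundary of the window should be small. Our main results are Theorem~\ref{t:threshold}, which gives the exact trade-off between these hypotheses for every admissible lattice, and Theorem~\ref{t:smooth}, which shows that smoothness of the window cannot replace the Diophantine hypothesis. We first review the earlier work.

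\subsection{The dimension of the boundary}
Burago and Kleiner~\cite{BK02} proved rectifiability for $(d,k)=(2,1)$ when the window is an interval and the slope is Diophantine. Haynes, Kelly and Weiss~\cite[Theorem~1.1]{HKW} treated all dimensions. They showed that for almost every slope, each window with $\dimM\partial W<k$ gives a rectifiable set, where $\dimM$ is upper Minkowski dimension. They also asked whether a non-rectifiable example exists. Koivusalo and Lagac\'e~\cite{KL} enlarged the class of lattices covered, and pointed out that going further would require either a weaker criterion for rectifiability or a counterexample.

The work closest to ours consists of two recent papers by Haynes, both for $(d,k)=(2,1)$. In~\cite{Hay1} he constructed a non-rectifiable cut-and-project set whose window is compact and has countable boundary. Thus a boundary of measure zero does not suffice. In~\cite{Hay2} he proved that no Diophantine condition is needed when the window is a finite union of intervals. These results leave the following question.

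\begin{ques}\label{q:threshold}
Given an admissible lattice $\Gamma$, how small must $\dimM\partial W$ be to force $\Lambda(\Gamma,W)$ to be rectifiable? In particular, for exactly which lattices does the conclusion of the Haynes--Kelly--Weiss theorem hold?
\end{ques}

Let $\Gamma^*=\{h\in\R^n:h\cdot\gamma\in\Z\text{ for all }\gamma\in\Gamma\}$ be the dual lattice. The density condition in the definition of admissibility says that $h'\ne0$ for all non-zero $h\in\Gamma^*$. We measure how nearly this fails by
\[ \omega(\Gamma)\coloneqq\sup\big\{a\ge0: |h'|\le\exp(-|h|^a)\text{ for infinitely many }h\in\Gamma^*\big\}\in[0,\infty]. \]
Our first result answers Question~\ref{q:threshold} completely.

\begin{thm}\label{t:threshold}
Let $\Gamma$ be an admissible lattice and let $\kappa=\min\{\omega(\Gamma),1\}$.
\begin{enumerate}
\item\label{i:pos} If $W$ is a window with $\dimM\partial W<k-\kappa$, then $\Lambda(\Gamma,W)$ is rectifiable.
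\item\label{i:neg} There is a compact window $W$, equal to the closure of its interior, such that
\[ \dimM\partial W=k-\kappa \]
and $\Lambda(\Gamma,W)$ is not rectifiable.
\end{enumerate}
\end{thm}

Every window satisfies $\dimM\partial W\ge k-1$, which explains the minimum in the definition of $\kappa$. Part~\eqref{i:pos} is a routine application of the Burago--Kleiner criterion along the lines of~\cite{HKW,KL}. The new content is part~\eqref{i:neg}, which shows that for no lattice can this bound on the dimension be relaxed, even at the endpoint.

\begin{cor}
Let $\Gamma$ be admissible. Then $\Lambda(\Gamma,W)$ is rectifiable for every window with $\dimM\partial W<k$ if and only if $\omega(\Gamma)=0$.
\end{cor}

Every threshold in $(0,1)$ already occurs when $k=1$, as the following explicit examples show.

\begin{thm}\label{t:explicit}
Let $a\in(0,\infty)$, let $q_1$ be a sufficiently large power of $2$, and put
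\[ q_{j+1}=2^{\lceil q_j^a\rceil},\qquad \alpha_i=\sum_{j\equiv i\ (\mathrm{mod}\ d)}\frac1{q_j}\quad(1\le i\le d). \]
Identify $\R^{d+1}$ isometrically with the product of the hyperplane $\{(x,\alpha\cdot x):x\in\R^d\}$ and its normal line. Then $\Z^{d+1}$ is admissible and $\omega(\Z^{d+1})=a$.
\end{thm}

Our method comes from the work of Baker and Banaji~\cite{BB} on self-similar measures with slow Fourier decay. Their key idea is that a parameter which is extremely close to a rational one reproduces a resonance of the rational system over a very long range of scales. The resonance may become weaker with each successive approximation, but the length of the range compensates for this.

In our setting a resonance is a dual vector $h$ of length about $N$ for which $|h'|$ is tiny. For all $\gamma\in\Gamma$ with $\gamma'$ in a very large cube, it forces $\gamma''$ to lie very near a family of hyperplanes spaced $1/N$ apart. It is observed in~\cite{Adi} that an unrestricted window can select lattice points at will. The resonance lets us do this for a proportion $N^{-c}$ of the points while keeping the boundary of dimension at most $k-c$. We show that density fluctuations of size $\eps$ can obstruct rectifiability as soon as they persist for about $\eps^{-1}\log(1/\eps)$ dyadic scales. The resonance lasts for about $N^{\omega}$ dyadic scales, so the construction works when $c<\kappa$.

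\subsection{Smooth windows}
The windows in Theorem~\ref{t:threshold}~\eqref{i:neg} have infinitely many components, as does any non-rectifiable example with $k=1$ and $d=2$, by~\cite{Hay2}. One might therefore suspect that a pathological boundary is essential. In the language of~\cite{HKW}, the natural case to test is that of return times of a linear toral action to a smooth closed disc.

\begin{ques}\label{q:smooth}
Is $\Lambda(\Gamma,W)$ rectifiable whenever $\Gamma$ is admissible and $W$ is diffeomorphic to a closed ball, with $C^\infty$ boundary?
\end{ques}

The answer is yes for $(d,k)=(2,1)$ by~\cite{Hay2}, and it is yes for almost every lattice in all dimensions by~\cite{HKW}. We show that it is no whenever $k\ge2$. In fact, one fixed window fails for a topologically generic lattice.

\begin{thm}\label{t:smooth}
Let $k\ge2$. Let $W_0\subset\R^k$ be a compact convex set with $C^\infty$ boundary which coincides with $\{z_k\le0\}$ near the origin. Put $g(t)=e^{-1/t^2}\sin(\pi/t)$ for $t\ne0$ and $g(0)=0$. For any $\lambda>0$, let
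\[ W=\{(z_1,\dotsc,z_{k-1},z_k+\lambda g(z_1)):z\in W_0\}. \]
Then there is a dense $G_\delta$ set of admissible lattices $\Gamma$ such that $\Lambda(\Gamma,W+y)$ is non-rectifiable for every $y\in\R^k$.
\end{thm}

Here $W$ is the image of $W_0$ under a $C^\infty$ diffeomorphism of $\R^k$, and it tends to $W_0$ in the $C^\infty$ topology as $\lambda\to0$.

The proof combines the Baire category argument of~\cite{BB} with a second device from that paper, a perturbation which is infinitely flat at one point. Near a rational lattice, all the relevant points of one periodic subset have their $\R^k$ coordinates on a very short arithmetic progression. We place this progression on a line tangent to $\partial W$, where the oscillation of $g$ selects any finite pattern that we want. Residual sets of counterexamples were previously known for the finer relation of bounded displacement~\cite[Theorem~1.2]{HKW}.

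\begin{rem}\label{r:line}
\begin{itemize}
\item When $k=1$, the same proof gives the conclusion of Theorem~\ref{t:smooth} for the window $\{0\}\cup\bigcup_{j\ge1}\big[\frac1{2j+1},\frac1{2j}\big]$.
\item By Theorem~\ref{t:threshold}~\eqref{i:pos}, the lattices in Theorem~\ref{t:smooth} must satisfy $\omega(\Gamma)\ge1$. We do not determine exactly which lattices admit a smooth non-rectifiable window.
\end{itemize}
\end{rem}

\subsection*{Structure of paper}
Section~\ref{s:threshold} concerns the dimension of the boundary. In Section~\ref{ss:main} we state a finite obstruction to rectifiability (Proposition~\ref{p:obstruction}) and deduce Theorem~\ref{t:threshold}. The obstruction is proved in Section~\ref{ss:obstruction}, and Theorem~\ref{t:explicit} in Section~\ref{ss:lattices}. Section~\ref{s:smooth} concerns smooth windows. It contains a general criterion (Proposition~\ref{p:flexible}), which we then verify for the windows in Theorem~\ref{t:smooth} and Remark~\ref{r:line}.

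\subsection*{Notation}
Both $A\lesssim B$ and $A=O(B)$ mean that $|A|\le CB$ for a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$. We use $|\cdot|$ for the Euclidean norm and for Lebesgue measure. The closed $\eta$-neighbourhood of a set $E$ is $E_\eta$. Thus for bounded $E\subset\R^k$, $\dimM E$ is the infimum of those $s$ for which $|E_\eta|\lesssim\eta^{k-s}$ as $\eta\to0$.

\section{Proofs of the threshold theorems}\label{s:threshold}

Given $K\ge1$, call $X\subset\R^d$ \emph{$K$-rectifiable} if $X$ meets every closed ball of radius $K$ and there is a bijection $f\colon X\to\Z^d$ such that $f$ and $f^{-1}$ are $K$-Lipschitz. This property is invariant under translations. A rectifiable Delone set is $K$-rectifiable for all large $K$. For a positive integer $M$, let
\[ \mathcal Q_M=\big\{m+[0,1)^d:m\in\{0,\dotsc,M-1\}^d\big\}. \]

\subsection{Main proofs}\label{ss:main}
All of our non-rectifiable sets are detected by the following statement.

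\begin{prop}\label{p:obstruction}
For every $K\ge1$ there is $C_0=C_0(d,K)\ge2$ with the following property. For each $\eps\in(0,1/C_0)$ there exist an integer
\begin{equation}\label{e:M}
M\le\exp\big(C_0\,\eps^{-1}\log(1/\eps)\big)
\end{equation}
and a union $G$ of cubes from $\mathcal Q_M$ such that, whenever $X\subset\R^d$, $\ell\ge C_0$ and $D>0$ satisfy
\begin{equation}\label{e:counts}
\left|\frac{\#(X\cap\ell Q)}{D\ell^d}-1-\eps\one_{\{Q\subset G\}}\right|\le\frac{\eps}{C_0}\qquad\text{for all }Q\in\mathcal Q_M,
\end{equation}
the set $X$ is not $K$-rectifiable.
\end{prop}

In the other direction we use the following criterion. It is due to Burago and Kleiner~\cite{BK02} for $d=2$, and to Aliste-Prieto, Coronel and Gambaudo~\cite{ACG} in general; see also \cite[Section~3]{HKW}.

\begin{thm}\label{t:BK}
Let $X\subset\R^d$ be a Delone set and let $D>0$. Suppose that
\[ \sum_{j=1}^\infty\ \sup_Q\left|\frac{\#(X\cap Q)}{2^{jd}}-D\right|<\infty, \]
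where the supremum is over axis-parallel cubes of side $2^j$. Then $X$ is rectifiable.
\end{thm}

Fix an admissible lattice $\Gamma$ and write $\omega=\omega(\Gamma)$ and $\Lambda(W)=\Lambda(\Gamma,W)$. Dilating $\R^d$ affects neither $\omega$ nor rectifiability, so we assume that $\Gamma$ has covolume $1$. For $R\ge1$ let
\[ N(R)\coloneqq\min\{|h''|:h\in\Gamma^*\setminus\{0\},\ |h'|\le1/R\}. \]
The set on the right is non-empty by Minkowski's theorem. The function $N$ is non-decreasing, and it tends to infinity because $h'\neq0$ for $h\in\Gamma^*\setminus\{0\}$. We only consider $R$ so large that $N(R)\ge1$.

\begin{lem}\label{l:scales}
\begin{enumerate}
\item\label{i:large} If $a>\omega$, then $N(R)\gtrsim(\log R)^{1/a}$ for all large $R$.
\item\label{i:plateau} If $0<a<\omega$ and $b>1$, then there are arbitrarily large $R$ such that
\[ \log R\ge N(R^b)^a\qquad\text{and}\qquad N(R)\ge b^{-1/a}N(R^b). \]
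\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ attain $N(R)$. If $a>\omega$ and $R$ is large, then $\exp(-|h|^a)<|h'|\le1/R$. Since $|h|\le2N(R)$, this proves~\eqref{i:large}.

For~\eqref{i:plateau}, put $\Theta(R)=N(R)^{-a}\log R$. Choose $a_1\in(a,\omega)$. There are infinitely many $h\in\Gamma^*$ with $|h'|\le\exp(-|h|^{a_1})$, and for these $\Theta(1/|h'|)\ge|h|^{a_1-a}$. Hence $\Theta$ is unbounded. Let $R_m=2^{b^m}$. Since $\Theta(R)\le b\,\Theta(R_m)$ for $R\in[R_m,R_{m+1}]$, the sequence $\Theta(R_m)$ is also unbounded. So there are infinitely many $m$ with $\Theta(R_{m+1})\ge\max\{\Theta(R_m),b\}$. For such $m$, both required inequalities hold with $R=R_m$.
\end{proof}

\begin{lem}\label{l:count}
Let $W$ be a window and let $Q\subset\R^d$ be a cube of side $\ell\ge R$. Then
\[ \left|\frac{\#(\Lambda(W)\cap Q)}{\ell^d}-|W|\right|\lesssim\frac R\ell+\big|(\partial W)_{n/N(R)}\big|, \]
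where the implied constant depends only on $n$ and an upper bound for the diameter of $W$.
\end{lem}

\begin{proof}
Write $N=N(R)$. The lattice $\{(\gamma'/R,N\gamma''):\gamma\in\Gamma\}$ has dual $\{(Rh',h''/N):h\in\Gamma^*\}$, whose non-zero vectors have length at least $1$. By the transference theorem~\cite{Ban}, the covering radius of a lattice in $\R^n$, multiplied by the length of the shortest non-zero dual vector, is at most $n$. Taking a Voronoi cell and undoing the scaling, we obtain a fundamental domain $\mathcal F$ for $\Gamma$ such that $|w'|\le nR$ and $|w''|\le n/N$ for all $w\in\mathcal F$.

Let $S=Q\times W$ and let $\widetilde S$ be the union of the sets $\gamma+\mathcal F$ with $\gamma\in\Gamma\cap S$. Then $|\widetilde S|=\#(\Lambda(W)\cap Q)$. If $w\in\gamma+\mathcal F$ lies in the symmetric difference of $S$ and $\widetilde S$, then exactly one of $w$ and $\gamma$ lies in $S$. So this symmetric difference is contained in
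\[ \big((\partial Q)_{nR}\times W_{n/N}\big)\cup\big(Q_{nR}\times(\partial W)_{n/N}\big). \]
Taking measures gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}~\eqref{i:pos}]
The boundary of a bounded set with non-empty interior projects onto a set with non-empty interior in $\R^{k-1}$, so $\dimM\partial W\ge k-1$. The hypothesis therefore forces $\kappa=\omega<1$. Choose $\omega<a<c$ such that $|(\partial W)_\eta|\lesssim\eta^c$ for small $\eta$. Apply Lemma~\ref{l:count} with $\ell=2^j$ and $R=2^{j/2}$. By Lemma~\ref{l:scales}~\eqref{i:large}, for large $j$ the $j$th term of the series in Theorem~\ref{t:BK}, with $D=|W|$, is $O(2^{-j/2}+j^{-c/a})$. The series converges, so $\Lambda(W)$ is rectifiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}~\eqref{i:neg} assuming Proposition~\ref{p:obstruction}]
Let $W_0\subset\R^k$ be the closed unit ball centred at $(3,0,\dotsc,0)$. If $\kappa>0$, fix a strictly increasing sequence of positive numbers $c_j$ tending to $\kappa$. We will construct finite unions of closed balls $I_j\subset B(0,2^{-j})\setminus\{0\}$ and cubes $B_j\subset\R^d$ such that the following hold, where $W_j=W_0\cup I_1\cup\dotsb\cup I_j$.
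\begin{enumerate}
\item[(A)] No set which agrees with $\Lambda(W_j)$ inside $B_j$, apart from at most one point, is $j$-rectifiable.
\item[(B)] If $\gamma\in\Gamma$ and $\gamma'\in B_1\cup\dotsb\cup B_{j-1}$, then $\gamma''\notin I_j$.
\item[(C)] If $\kappa>0$, then $|(\partial I_j)_\eta|\lesssim\eta^{c_j}$ for all $\eta\in(0,1]$, with an implied constant depending only on $\Gamma$.
\end{enumerate}

First we explain why this suffices. Let $W$ be the closure of $\bigcup_jW_j$. Taking the closure adds at most the origin, and $\partial W\subset\{0\}\cup\partial W_0\cup\bigcup_j\partial I_j$. So $W$ is a compact window which is the closure of its interior. By (B), the sets $\Lambda(W)$ and $\Lambda(W_j)$ agree inside $B_j$ except possibly at $0$. By (A), $\Lambda(W)$ is not rectifiable.

Part~\eqref{i:pos} now gives $\dimM\partial W\ge k-\kappa$. The reverse inequality is trivial if $\kappa=0$. If $\kappa>0$, fix $j_0$ and let $\eta$ be small. The sets $I_j$ with $2^{-j}\le\eta$ lie in $B(0,\eta)$, and $W_0$ and the sets $I_j$ with $j<j_0$ consist of finitely many balls. There remain $O(\log(1/\eta))$ values of $j$, to which we apply (C). This gives $|(\partial W)_\eta|\lesssim\eta^{c_{j_0}}\log(1/\eta)$, with a constant depending on $j_0$. Letting $j_0\to\infty$ shows that $\dimM\partial W\le k-\kappa$.

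We now carry out the $j$th step of the construction. Let $C_0=C_0(d,j)$ and $D=|W_{j-1}|$. Suppose first that $\kappa>0$. Write $c=c_j<1$, fix $a\in(c,\kappa)$, and let $b=4+3d/(1-c)$. Let $R$ be given by Lemma~\ref{l:scales}~\eqref{i:plateau}. We take $R$ very large in terms of $j$ and the previous steps. Put
\[ N=N(R^b),\quad r=N^{-c/k},\quad U=[r,2r]^k,\quad \eps=\frac{|U|}D=\frac{N^{-c}}D,\quad\tau=R^{4-b}. \]
Since $R\ge\exp(N^a)$, we may assume that $\tau<1/N\le r/2$. Let $M$ and $G$ be given by Proposition~\ref{p:obstruction} for this $\eps$. As $c<a$, the bound~\eqref{e:M} gives $M\le\exp(N^a)\le R$. Put $\ell=R^2$ and $B_j=[0,\ell M)^d\subset[0,R^3)^d$.

Let $I_j$ be a union of closed balls of radius at most $\tau$, one centred at $\gamma''$ for each $\gamma\in\Gamma$ with $\gamma'\in\ell G$ and $\gamma''\in U$. The map $\gamma\mapsto\gamma''$ is injective on $\Gamma$. So we can take the radii small enough that $I_j$ contains $\gamma''$ for no other $\gamma\in\Gamma$ with $\gamma'\in B_j$. The set $U_\tau$ avoids the origin and shrinks to it as $R\to\infty$. Hence for large $R$ it is disjoint from $W_{j-1}$, it is contained in $B(0,2^{-j})$, and (B) holds.

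For $Q\in\mathcal Q_M$, our choice of $I_j$ gives
\[ \#(\Lambda(W_j)\cap\ell Q)=\#(\Lambda(W_{j-1})\cap\ell Q)+\one_{\{Q\subset G\}}\,\#(\Lambda(U)\cap\ell Q). \]
Apply Lemma~\ref{l:count} to the cube $U$ and to $W_{j-1}$, which is a finite union of balls. Using $N(R)\ge b^{-1/a}N$, we obtain
\[ \frac{\#(\Lambda(W_j)\cap\ell Q)}{D\ell^d}=1+\eps\one_{\{Q\subset G\}}+O(1/N), \]
where the implied constant does not depend on $R$. Since $c<1$, we have $1/N=o(\eps)$. So~\eqref{e:counts} holds for large $R$, even after changing one point, and (A) follows.

It remains to prove (C), and it is here that we use the resonance. Choose $h\in\Gamma^*$ with $|h''|=N$ and $|h'|\le R^{-b}$. The set $\Pi=\{z\in\R^k:h''\cdot z\in\Z\}$ is a union of parallel hyperplanes spaced $1/N$ apart. If $\gamma\in\Gamma$ and $\gamma'\in B_j$, then $h\cdot\gamma\in\Z$ and $|h'\cdot\gamma'|\le\sqrt d\,R^{3-b}\le\tau$. Thus $\gamma''\in\Pi_\tau$, and so $I_j\subset\Pi_{2\tau}\cap U_\tau$. We consider three ranges of $\eta$.
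\begin{itemize}
\item If $1/N\le\eta\le1$, then $|(\partial I_j)_\eta|\le|U_{2\eta}|\lesssim N^{-c}+\eta^k\lesssim\eta^c$.
\item If $\tau\le\eta\le1/N$, then $|(\partial I_j)_\eta|\le|\Pi_{3\eta}\cap U_{2\eta}|\lesssim r^kN\eta=N^{1-c}\eta\le\eta^c$.
\item If $\eta\le\tau$, we use that $I_j$ consists of $O(R^{3d})$ balls of radius less than $1$. This gives $|(\partial I_j)_\eta|\lesssim R^{3d}\eta=\tau^{c-1}\eta\le\eta^c$.
\end{itemize}
This proves (C).

Finally suppose that $\kappa=0$, so that only (A) and (B) are needed. Fix $r$ so small that $U=[r,2r]^k$ satisfies $\eps\coloneqq|U|/D<1/C_0$, and that $U_{r/2}$ is disjoint from $W_{j-1}$, lies in $B(0,2^{-j})$, and avoids the points excluded in (B). Take $M$ and $G$ from Proposition~\ref{p:obstruction}, and define $\ell=R^2$, $B_j$ and $I_j$ as before, using balls of radius at most $r/2$. The error in Lemma~\ref{l:count} tends to $0$ as $R\to\infty$, so (A) holds for large $R$.
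\end{proof}

\subsection{Proof of Proposition \ref{p:obstruction}}\label{ss:obstruction}
We follow the scheme of Burago and Kleiner~\cite{BK98} and McMullen~\cite{McM}: density stripes along a maximally stretched segment force a greater stretch at a smaller scale. Quantitative versions of this scheme appear in~\cite{DKK,DK}. To reach the threshold in Theorem~\ref{t:threshold}, we need the gain at each step to be linear in $\eps$. We achieve this by controlling the stretch in all directions at once, and by using stripes much thinner than the tube containing them.

\begin{proof}[Proof of Proposition~\ref{p:obstruction}]
Implied constants in this proof depend only on $d$ and $K$. At the end we will choose a small constant $c_0>0$, and then choose $C_0$ large in terms of $c_0$. In particular $\eps$ is as small as we wish.

Let $T=\lceil K/(c_0\eps)\rceil+1$, and let $\delta\in[\eps^2/2,\eps^2]$ be the reciprocal of an even integer. For $0\le t\le T$ put
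\[ r_t=\delta^{-(d+4)(T-t)},\qquad H_t=\delta^{d+1}r_t,\qquad p_t=\delta H_t,\qquad\rho_t=\delta p_t. \]
For $t<T$ we have $r_{t+1}=\delta\rho_t\ge1$. Let $M=10r_0$. Then~\eqref{e:M} holds if $C_0$ is large in terms of $c_0$.

\smallskip
\noindent\textbf{Step 1: the set $G$.}
Let $\mathcal E$ be a maximal set of unit vectors such that $|e\pm\tilde e|\ge\delta$ for distinct $e,\tilde e\in\mathcal E$. Then $\#\mathcal E\lesssim\delta^{1-d}$, and every unit vector is within $\delta$ of $\mathcal E\cup(-\mathcal E)$. Complete each $e\in\mathcal E$ to an orthonormal basis $e=e_1,e_2,\dotsc,e_d$. For $0\le t<T$ let
\[ S_{t,e}=\{x\in\R^d:x\cdot e_i\in\delta r_t\Z+[0,H_t]\text{ for }2\le i\le d\}. \]
A \emph{$(t,e)$-tube} is the part of a connected component of $S_{t,e}$ on which $x\cdot e\in[\beta,\beta+r_t]$, for some $\beta\in2p_t\Z$. It is a box with sides $r_t,H_t,\dotsc,H_t$. Note that $r_t$ is an integer multiple of $2p_t$.

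For each $m\in\{0,\dotsc,M-1\}^d$ which lies in some $S_{t,e}$, choose such a pair $(t,e)$ with $t$ as large as possible. Include $m+[0,1)^d$ in $G$ if $\sin(\pi m\cdot e/p_t)>0$. No other cubes are included.

We claim that for every $(t,e)$-tube $\T\subset[0,M)^d$,
\begin{equation}\label{e:stripes}
\big|\{x\in\T:\one_G(x)\ne\one_{\{\sin(\pi x\cdot e/p_t)>0\}}\}\big|\lesssim T\delta\,|\T|.
\end{equation}
The points within $\sqrt d$ of $\partial\T$, or of a zero of the sine, make up a proportion $O(1/p_t)=O(\delta)$ of $\T$. Any other point of the set in~\eqref{e:stripes} is within $\sqrt d$ of some $S_{s,\tilde e}$ with $s\ge t$ and $(s,\tilde e)\ne(t,e)$. It then satisfies
\begin{equation}\label{e:slabs}
x\cdot\tilde e_i\in\delta r_s\Z+[-H_s,2H_s]\qquad\text{for }2\le i\le d.
\end{equation}
The set on the right has period $\delta r_s$ and density $3\delta^d$.

If $s=t$, then $|e\cdot\tilde e_i|\gtrsim\delta$ for some $i\ge2$. So $x\cdot\tilde e_i$ sweeps out an interval of length $\gtrsim\delta r_s$ as $x$ crosses $\T$ in the direction $e$. If $s>t$, then all sides of $\T$ have length at least $\delta r_s$. So $x\cdot\tilde e_2$ sweeps out an interval of length $\gtrsim\delta r_s$ as $x$ crosses $\T$ parallel to a suitable side. In both cases \eqref{e:slabs} holds on a proportion $O(\delta^d)$ of $\T$. Summing over the $O(T\delta^{1-d})$ pairs $(s,\tilde e)$ proves~\eqref{e:stripes}.

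\smallskip
\noindent\textbf{Step 2: a tube on which the stretch is almost maximal.}
Suppose, for a contradiction, that $X$ satisfies~\eqref{e:counts} and is $K$-rectifiable through $f\colon X\to\Z^d$. Since $X$ is $1/K$-separated and meets every ball of radius $K$, and $\ell\ge C_0$, we have $D\asymp1$. Let $Y=\ell^{-1}X$. The map $x\mapsto\ell^{-1}f(\ell x)$ is a bijection from $Y$ to $\ell^{-1}\Z^d$. By Kirszbraun's theorem, it and its inverse extend to $K$-Lipschitz maps $F,\Phi\colon\R^d\to\R^d$. Both $\Phi\circ F$ and $F\circ\Phi$ are within $O(1)$ of the identity.

Let $\Omega_t$ be the closed ball of radius $r_0+\sum_{s<t}r_s\le3r_0$ about the centre of $[0,M]^d$, and let
\[ A_t=\max\{|F(x)-F(y)|/r_t:x,y\in\Omega_t,\ |x-y|=r_t\}. \]
Then $0\le A_t\le K$, so by the choice of $T$ there is $t<T$ with
\[ A_{t+1}\le A_t+c_0\eps. \]
Fix this $t$ and write $r,H,p,\rho$ for $r_t,H_t,p_t,\rho_t$. Choose $x_*,y_*\in\Omega_t$ attaining $A_t$, and a unit vector $v$ with $(F(y_*)-F(x_*))\cdot v=A_tr$. After exchanging $x_*$ and $y_*$ and changing the sign of $v$ if necessary, $(y_*-x_*)/r$ is within $\delta$ of some $e\in\mathcal E$. There is then a $(t,e)$-tube $\T$ whose two end faces lie within $O(\delta r)$ of $x_*$ and $y_*$ respectively. The $(\rho+r_{t+1})$-neighbourhood of $\T$ is contained in $\Omega_{t+1}$.

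Fix a smooth probability density $\varphi$ supported in the unit ball, and let $u$ be the convolution of $F$ with $\rho^{-d}\varphi(\cdot/\rho)$. Then $u$ is $K$-Lipschitz, $|u-F|\lesssim\rho$, and the second derivatives of $u$ are $O(1/\rho)$. For $x\in\T$ and every unit vector $w$ we have $|u(x+r_{t+1}w)-u(x)|\le A_{t+1}r_{t+1}$. By Taylor's theorem, the operator norm of the derivative $\nabla u$ therefore satisfies
\begin{equation}\label{e:norm}
\|\nabla u\|\le A\quad\text{on }\T,\qquad\text{for a number }A=A_t+c_0\eps+O(\delta).
\end{equation}

Use the coordinates $x=(x_1,x_\perp)$ given by $e_1,\dotsc,e_d$ in the domain. In the target use orthonormal coordinates $u=(u_1,u_\perp)$ with first axis $v$. On every segment joining the end faces of $\T$ in the direction $e$, the mean of $\partial_1u_1$ is at least $A_t-O(\delta)$. Hence
\begin{equation}\label{e:deficit}
\int_\T(A-\partial_1u_1)\lesssim(c_0\eps+\delta)|\T|,
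\end{equation}
and the integrand is non-negative.

Let $\chi(x_\perp)$ be a smooth function supported in the interior of the cross-section of $\T$, with $0\le\chi\le1$, $|\nabla\chi|\lesssim1/H$ and $\int\chi\gtrsim H^{d-1}$. Define
\[ \theta(x)=\sin(\pi x_1/p)\,\chi(x_\perp)\quad\text{for }x\in\T, \]
and $\theta=0$ elsewhere. Then $\theta$ is $O(1/p)$-Lipschitz on $\R^d$ and $\int\theta=0$. We will estimate $\int\theta\det\nabla u$ in two ways.

\smallskip
\noindent\textbf{Step 3: the upper bound.}
By~\eqref{e:norm}, the first row and the first column of $\nabla u$ have length at most $A$ on $\T$. Therefore
\[ |\nabla_\perp u_1|^2+|\partial_1u_\perp|^2\le2\big(A^2-(\partial_1u_1)^2\big)\lesssim A-\partial_1u_1. \]
Let $P=\nabla_\perp u_\perp$ be the remaining $(d-1)\times(d-1)$ block. Each term of $\det\nabla u-\partial_1u_1\det P$ contains one entry of $\nabla_\perp u_1$ and one entry of $\partial_1u_\perp$. It follows that
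\begin{equation}\label{e:det}
|\det\nabla u-A\det P|\lesssim A-\partial_1u_1\qquad\text{on }\T.
\end{equation}

Put $J(x_1)=\int\chi\det P\,dx_\perp$. The rows of the cofactor matrix $\operatorname{cof}P$ are divergence free in $x_\perp$, so integration by parts gives
\[ J'(x_1)=-\int\partial_1u_\perp\cdot\big((\operatorname{cof}P)\nabla\chi\big)\,dx_\perp=O(H^{d-2}). \]
The sine has mean zero on each of its $r/(2p)$ periods along $\T$. Hence
\[ \Big|\int\theta\det P\Big|\lesssim rpH^{d-2}=\delta|\T|. \]
Together with~\eqref{e:deficit} and~\eqref{e:det}, this yields
\begin{equation}\label{e:upper}
\Big|\int\theta\det\nabla u\Big|\lesssim(c_0\eps+\delta)|\T|.
\end{equation}

\smallskip
\noindent\textbf{Step 4: the lower bound.}
The maps $u$ and $\Phi$ are proper, and $\Phi\circ u$ is within $O(\rho)$ of the identity. So $\Phi\circ u$ is properly homotopic to the identity, and the degree $\sigma$ of $u$ is $\pm1$. Applying the degree formula to the compactly supported function $\theta\circ\Phi$ gives
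\[ \int\theta(\Phi(u(x)))\det\nabla u(x)\,dx=\sigma\int\theta(\Phi(y))\,dy. \]
The function $\theta\circ\Phi\circ u-\theta$ is $O(\rho/p)=O(\delta)$, and it is supported in a neighbourhood of $\T$ of measure $O(|\T|)$. Thus the left side equals $\int\theta\det\nabla u+O(\delta|\T|)$.

We compare the integral on the right with its Riemann sum over $\ell^{-1}\Z^d$, which $\Phi$ maps bijectively onto $Y$. The cube of side $1/\ell$ at $z\in\ell^{-1}\Z^d$ contributes only if $\Phi(z)$ is within $O(1)$ of $\T$. Since $Y$ is $1/(K\ell)$-separated, there are $O(\ell^d|\T|)$ such $z$. Hence
\[ \int\theta(\Phi(y))\,dy=\ell^{-d}\sum_{x\in Y}\theta(x)+O(|\T|/p). \]
On each $Q\in\mathcal Q_M$ the function $\theta$ varies by $O(1/p)$, and $1/p\le\delta$. So~\eqref{e:counts} gives
\[ \ell^{-d}\sum_{x\in Y}\theta(x)=D\int\theta\,(1+\eps\one_G)+O\big((\eps/C_0+\delta)|\T|\big). \]
Now $\int\theta=0$. Moreover $T\delta\lesssim\eps/c_0$, so~\eqref{e:stripes} shows that $\int\theta\one_G\gtrsim|\T|$ once $C_0$ is large in terms of $c_0$. Combining these estimates with~\eqref{e:upper} and $D\asymp1$, we find that
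\[ \eps\lesssim c_0\eps+\eps/C_0+\eps^2. \]
This is false if $c_0$ is small enough and $C_0$ is then large enough.
\end{proof}

\subsection{Explicit lattices}\label{ss:lattices}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
If $q_1$ is large, then $q_{j+1}\ge q_j^2$ for all $j$, and each $q_j$ divides $q_{j+1}$. Suppose that $\sum_{i=1}^dm_i\alpha_i\in\Z$ for integers $m_i$ which are not all zero, and extend $(m_i)$ periodically. Then $q_{j-1}\sum_{l\ge j}m_l/q_l$ is an integer for every $j\ge2$. But for large $j$ with $m_j\ne0$, it is non-zero and has modulus less than $1$. So $1,\alpha_1,\dotsc,\alpha_d$ are linearly independent over $\Q$. Consequently neither the hyperplane nor its normal line contains a non-zero integer vector, and $\Z^{d+1}$ is admissible.

The lattice $\Z^{d+1}$ is its own dual, and $h=(m,q)\in\Z^d\times\Z$ satisfies $|h'|\asymp|m+q\alpha|$. Writing $\|\cdot\|$ for the distance to $\Z^d$, we deduce that $\omega(\Z^{d+1})$ is the supremum of those $s\ge0$ for which $\|q\alpha\|\le\exp(-q^s)$ for infinitely many $q\ge1$. The bound $\|q_j\alpha\|\lesssim q_j/q_{j+1}$ shows that this supremum is at least $a$.

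Conversely, let $q_j\le q<q_{j+1}$ with $j$ large, and let $i\equiv j+1\pmod d$. Then $\alpha_i$ is within $2/q_{j+2}$ of an odd multiple of $1/q_{j+1}$. Therefore
\[ \|q\alpha\|\ge\frac1{q_{j+1}}-\frac{2q}{q_{j+2}}\ge\frac1{2q_{j+1}}\ge2^{-q^a-2}, \]
so the supremum is at most $a$.
\end{proof}

\section{Proofs of results for smooth windows}\label{s:smooth}

\subsection{Preliminaries}
We give the space of lattices in $\R^n$ its usual topology as $\mathrm{GL}_n(\R)/\mathrm{GL}_n(\Z)$. The admissible lattices form a dense $G_\delta$ set, since admissibility excludes only countably many proper algebraic subsets of $\mathrm{GL}_n(\R)$.

Call a window $W$ \emph{flexible} if for every integer $m\ge1$, every set $E\subset\{-m,\dotsc,m\}$ and every ball $U$ centred at the origin, there is an arithmetic progression $(z_0+iv)_{|i|\le m}$ in $U$ such that
\begin{equation}\label{e:flexible}
z_0+iv\in\operatorname{int}W\ \text{ for }i\in E,\qquad z_0+iv\notin\overline W\ \text{ for }i\notin E.
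\end{equation}

\begin{prop}\label{p:flexible}
If $W$ is a flexible window, then there is a dense $G_\delta$ set of admissible lattices $\Gamma$ such that $\Lambda(\Gamma,W+y)$ is non-rectifiable for every $y\in\R^k$.
\end{prop}

\subsection{Proof of Proposition \ref{p:flexible}}

\begin{proof}
Fix a positive integer $K$ and a non-empty open set $O$ of lattices. By the Baire category theorem, it suffices to find a non-empty open set $O'\subset O$ such that $\Lambda(\Gamma,W+y)$ is not $K$-rectifiable for any admissible $\Gamma\in O'$ and any $y$. Let $C_0=C_0(d,K)$.

\smallskip
\noindent\textbf{Step 1: a rational lattice.}
An admissible lattice in $O$ has infinitely many distinct non-zero points $\gamma''$ in $\operatorname{int}W$. Approximating it by a lattice with a basis in $\Q^n$, we obtain $\Gamma_0\in O$ of the form
\[ \Gamma_0=\bigcup_{z\in H}(x_z+\Delta)\times\{z\},\qquad x_0=0, \]
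where $\Delta\subset\R^d$ and $H\subset\R^k$ are lattices and more than $C_0$ non-zero points of $H$ lie in $\operatorname{int}W$. For each $z\ne0$, the set of $L\in\mathrm{GL}_k(\R)$ with $Lz\in\partial W$ is closed and nowhere dense. After applying a linear map close to the identity in the second factor, we may therefore also assume that $H\setminus\{0\}$ misses $\partial W$.

Let $Z=(H\setminus\{0\})\cap W$ and $N=\#Z>C_0$. There is a ball $U_0$ centred at the origin such that for all $w\in U_0$ and $z\in H\setminus\{0\}$,
\begin{equation}\label{e:frozen}
z+w\in\operatorname{int}W\ \text{ if }z\in Z,\qquad z+w\notin\overline W\ \text{ if }z\notin Z.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the target pattern.}
Let $M$ and $G$ be given by Proposition~\ref{p:obstruction} with $\eps=1/N$, and put $D=N/\operatorname{covol}(\Delta)$. Let $Y$ be the union, counted with multiplicity, of $\Delta\cap\ell G$ and the $N$ cosets $x_z+\Delta$ with $z\in Z$. Even after each point of $Y$ is moved by a distance at most $1$, the number of points in $\ell Q$, for $Q\in\mathcal Q_M$, is
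\[ D\ell^d(1+\eps\one_{\{Q\subset G\}})+O(\ell^{d-1}), \]
with an implied constant independent of $\ell$. Fix $\ell\ge C_0$ so large that every such perturbation of $Y$ satisfies~\eqref{e:counts}. Let $B=[-2,\ell M+2]^d$.

\smallskip
\noindent\textbf{Step 3: a small shear.}
Choose a linear functional $\psi\colon\R^d\to\R$ which takes integer values on $\Delta$ and is injective on the finite set $\Delta\cap B$. For example, send a basis of $\Delta$ to $1,q,\dotsc,q^{d-1}$ for a large integer $q$. Let $m\ge1$ be an integer with $|\psi|\le m$ on $B$, and let $E=\psi(\Delta\cap\ell G)$. Take a progression satisfying~\eqref{e:flexible} in a small ball $U\subset U_0$, and put
\[ \Gamma_1=\{(x,z+\psi(x)v):(x,z)\in\Gamma_0\}. \]
If $U$ is small enough, then $v$ is so small that $\Gamma_1\in O$.

Let $(x,z)\in\Gamma_0$ with $x\in B$. By convexity, $z_0+\psi(x)v\in U$. If $z\ne0$, then~\eqref{e:frozen} shows that $z+\psi(x)v$ lies in $W-z_0$ exactly when $z\in Z$. If $z=0$, then $x\in\Delta$, and~\eqref{e:flexible} shows that $\psi(x)v$ lies in $W-z_0$ exactly when $x\in\ell G$. In neither case does the point lie on $\partial W-z_0$. Thus, inside $B$, the points of $\Gamma_1$ selected by $W-z_0$ project precisely to $Y$.

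\smallskip
\noindent\textbf{Step 4: stability.}
Only finitely many points of $\Gamma_1$ lie near the compact set $B\times(\overline W-z_0)$, and none lies in $B\times(\partial W-z_0)$. So there are an open neighbourhood $O'\subset O$ of $\Gamma_1$ and a neighbourhood $V$ of $-z_0$ with the following property. For admissible $\Gamma\in O'$ and $y\in V$, the set $\Lambda(\Gamma,W+y)$ agrees inside $[0,\ell M)^d$ with a perturbation of $Y$ of the kind considered in Step~2. By Proposition~\ref{p:obstruction}, it is not $K$-rectifiable.

Finally, let $y\in\R^k$ be arbitrary. Since $\Gamma$ is admissible, there is $\gamma\in\Gamma$ with $y+\gamma''\in V$, and
\[ \Lambda(\Gamma,W+y+\gamma'')=\Lambda(\Gamma,W+y)+\gamma'. \]
So $\Lambda(\Gamma,W+y)$ is not $K$-rectifiable either.
\end{proof}

\subsection{Explicit windows}

\begin{proof}[Proof of Theorem~\ref{t:smooth} and the first part of Remark~\ref{r:line}]
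By Proposition~\ref{p:flexible}, we need only check that the two windows are flexible. Near the origin, the window in Theorem~\ref{t:smooth} is $\{z_k\le\lambda g(z_1)\}$. So for small $t>0$, the point $(t,0,\dotsc,0)$ lies in $\operatorname{int}W$ if $\sin(\pi/t)>0$, and outside $\overline W$ if $\sin(\pi/t)<0$. The same is true of the point $t$ for the window in Remark~\ref{r:line}.

Given $m$ and $E$, choose a transcendental number $s>m$. The numbers $1/(s+i)$, for $|i|\le m$, are linearly independent over $\Q$, since a linear relation between them would make $s$ a root of a non-zero rational polynomial. By Kronecker's theorem, there are arbitrarily large $\xi>0$ for which $\sin(\pi\xi/(s+i))$ is positive for all $i\in E$ and negative for all $i\notin E$. The numbers $t_i=(s+i)/\xi$ form an arithmetic progression which tends to $0$ as $\xi\to\infty$. Hence the points $(t_i,0,\dotsc,0)$ satisfy~\eqref{e:flexible} and lie in any prescribed ball about the origin.
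\end{proof}

\end{document}
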